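\documentclass[aip,cha,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ah}{\alpha_{HC}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{A continuous route to hetero-chaos with no periodic orbit bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic attractor is hetero-chaotic when periodic orbits of two different unstable dimensions are each dense in it. Saiki, Sanju\'an and Yorke conjectured that if a typical attractor becomes hetero-chaotic without a jump in size, then the transition takes place at a periodic orbit bifurcation. We disprove this. We construct an open set of one-parameter families of smooth two-dimensional maps, and an open set of families of invertible three-dimensional maps, whose attractor depends continuously on the parameter. It is uniformly hyperbolic below a critical value and hetero-chaotic at every value above it. At the critical value every periodic orbit, and indeed every ergodic measure, is hyperbolic.
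\end{abstract}

\maketitle

{\bf Simulations of a chaotic system can become unreliable once its attractor contains orbits with different numbers of unstable directions. One would like a warning that this is about to happen. Two warnings have been proposed: the attractor jumps in size, or a multiplier of some periodic orbit reaches the unit circle. Here we give a simple map in which the transition arrives with neither, and we prove that small changes to the map do not bring either warning back.}

\section{Introduction}

When the number of unstable directions varies over an attractor, finite-time Lyapunov exponents fluctuate about zero and computed trajectories need not be shadowed by true ones \cite{DGSY,KKGOY}. Saiki, Sanju\'an and Yorke \cite{SSY} named the strong form of this behavior hetero-chaos, gave low-dimensional models of it, and asked how it begins as a parameter is varied.

Their piecewise-linear baker models are now well understood. Dense periodic orbits of two unstable dimensions and ergodicity were established in \cite{STY}, and measures of maximal entropy and mixing rates in \cite{STYY,Tak,TT}. These results concern maps that are already hetero-chaotic. The present paper concerns the onset.

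\head{Two proposed routes.}
One route described in \cite{SSY} is a {\bf crisis}, meaning a discontinuous change in the size of the attractor. The other is continuous. In the numerical examples of \cite{SSY}, the continuous transition occurs at a pitchfork or a period-doubling. Conjecture~3 of \cite{SSY} (see also \cite{SSY0}) asserts that this is the rule: for a typical attractor, a transition to hetero-chaos without a crisis occurs at a period-doubling, pitchfork, Hopf or pair-creation bifurcation. Each of these requires a periodic orbit with a multiplier on the unit circle. We know of no earlier proof or disproof of the conjecture.

\head{The flip-and-gate map.}
Let $\T=\mathbb R/\mathbb Z$ and $I=[-2,2]$. Fix
\[
\kappa=10^{-3},\qquad \tau=10^{-4},
\]
and let the parameter range over $|\alpha|\le\kappa/50$. Let $\varphi$ be the time-$\tau$ map of
\[
\dot y=u(y),\qquad u(y)=\frac{y(1-y^2)}{1+9y^2}.
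\]
We use three decreasing maps of $I$:
\[
f^{\rm flip}(y)=-\varphi(y),\qquad
f^{\rm gate}(y)=\kappa(1-y)-\alpha,\qquad
f^{\rm reset}(y)=\tfrac14-\kappa y .
\]
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-0.06,0.06]$ and to $0$ outside $[-0.07,0.07]$. For $x\in[-\frac14,\frac34)$ put
\[
f_{\alpha,x}=f^{\rm reset}+\chi(x)\,(f^{\rm flip}-f^{\rm reset})
+\chi(x-\tfrac15)\,(f^{\rm gate}-f^{\rm reset})-\tfrac12\chi(3x-\tfrac32).
\]
The last term matters only for the invertible version. The model is the smooth map of the annulus $\T\times I$ into its interior given by
\begin{equation}\label{model}
(x,y)\mapsto\big(5x \bmod 1,\ f_{\alpha,x}(y)\big).
\end{equation}
It applies the flip near $x=0$, the gate near $x=\frac15$, and the reset near $x=-\frac15$ and $x=\pm\frac25$. The line $x=0$ contains a repelling fixed point $Q=(0,0)$ and a saddle orbit of period two through $P=(0,1)$.

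\section{Hetero-chaos without a periodic orbit bifurcation}

As in \cite{SSY}, a hyperbolic periodic orbit with $k$ unstable directions is called {\bf UD-$k$}. A compact set $N$ is {\bf trapping} for $F$ if $F(N)\subset\inte N$. By a {\bf chaotic attractor} we mean a set $\bigcap_{n}F^n(N)$, with $N$ trapping, that contains a dense trajectory with a positive Lyapunov exponent. It is {\bf homogeneous} if all its periodic orbits are UD-$k$ for a single $k$. It is {\bf hetero-chaotic} if UD-$k$ periodic points are dense in it for at least two values of $k$.

\head{Theorem 1.} {\it Let $(F_\alpha)$ be any family of maps of $\T\times I$ that is sufficiently close to \eqref{model} in the $C^2$ topology in $(\alpha,x,y)$. Then $F_\alpha$ has a chaotic attractor $\Lambda_\alpha$ and a UD-2 fixed point $Q_\alpha$, and there is a value $\ah$ near $0$ with the following properties.
\begin{enumerate}
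\item[(a)] $\Lambda_\alpha$ depends continuously on $\alpha$ in the Hausdorff metric. For every $\alpha$ it is the limit set of Lebesgue almost every trajectory, and UD-1 periodic points are dense in it.
\item[(b)] For $\alpha<\ah$, $\Lambda_\alpha$ is uniformly hyperbolic and homogeneous.
\item[(c)] For every $\alpha>\ah$, UD-2 periodic points are also dense in $\Lambda_\alpha$, so it is hetero-chaotic.
\item[(d)] For $\alpha\le\ah$, every periodic orbit other than $Q_\alpha$ is UD-1. All multipliers of all periodic orbits stay a fixed distance from the unit circle, and no ergodic invariant measure has a zero Lyapunov exponent.
\item[(e)] For $\alpha>\ah$, let $n(\alpha)$ be the least period of an orbit, other than $Q_\alpha$, that is not UD-1. Then $n(\alpha)/|\log(\alpha-\ah)|$ lies between two positive constants.
\end{enumerate}}

\head{Theorem 2.} {\it There is a nonempty $C^4$-open set of families of embeddings of a three-dimensional solid torus into its interior for which the conclusions of Theorem~1 hold in a trapping solid torus.}

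\head{Consequences for the conjecture.}
By (a)--(c), there is a transition from homogeneous chaos to hetero-chaos at $\ah$, with no crisis. By (d), no periodic orbit bifurcates at $\ah$ or before it. The counterexamples form an open set, so Conjecture~3 fails whether ``typical'' means dense, residual or prevalent, and it fails for $C^\infty$ and for analytic families. Part (d) also shows that it cannot be repaired by replacing periodic orbits with ergodic measures.

The dimensions are the lowest possible. A chaotic attractor contains no sink, and for an invertible map it contains no source. So only UD-1 can occur for a one-dimensional map or an invertible two-dimensional map.

Bifurcations at parameters {\it above} $\ah$ cannot be avoided, since the new UD-2 orbits must be created somewhere. They accumulate at $\ah$, and (e) says that their periods tend to infinity as they do. There is no first one.

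\head{The mechanism.}
Here is an informal account. The gate sends the unstable manifold $y=1$ of $P$ to the height $-\alpha$. For $\alpha<0$ this leaves a small gap in the attractor around $Q$. Because the vertical multiplier of $Q$ is negative, the gap closes from both sides at once as $\alpha\to0$. A trajectory can linger near $Q$, and be stretched vertically, only if it first lingered near $P$ and was contracted. Up to and including $\alpha=0$ the contraction wins. For $\alpha>0$ the gate can deliver a point arbitrarily close to $Q$ after a bounded amount of contraction, and repellers appear throughout the attractor.

\section{Connections with crises, cycles and blenders}

\head{The onset of unstable dimension variability.}
Alligood, Sander and Yorke \cite{ASY} showed that a crossing of invariant manifolds can produce orbits of different unstable dimensions through an explosion, which is a discontinuous route. Other transitions are studied, largely numerically, in \cite{BS,CKP,GS}. Glendinning and Simpson \cite{GS} suggest snap-back repellers as part of the mechanism in piecewise-linear maps. That a hole in a chaotic region can close at a snap-back bifurcation is familiar for noninvertible planar maps \cite{MGBC}. Das and Yorke \cite{DY} obtain dense saddles and repellers for torus maps from a quasiperiodic curve.

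\head{Heterodimensional cycles in the mathematics literature.}
The closest earlier work is that of D\'iaz, Horita, Rios and Sambarino \cite{DHRS}. They destroy a horseshoe through a heterodimensional cycle at which all periodic orbits remain hyperbolic. Leplaideur, Oliveira and Rios \cite{LOR} proved that all ergodic measures of that example are hyperbolic, and D\'iaz and Gelfert \cite{DG} studied related porcupine-like horseshoes. We take from these papers the idea of pairing the time map of a one-dimensional flow with an affine map that sends its sink to its source.

Their invariant sets are not attractors, so they do not bear on Conjecture~3. What is new here is that the transition happens in an attractor, that the attractor is continuous across it, that hetero-chaos holds at all later parameters, and that this persists under perturbations that destroy the skew-product form.

Several tools below are adaptations of known ones. Lemma~1 is a form of the persistence of center foliations \cite{HPS,IN}. The covering argument in Lemma~7 is that of blenders \cite{BD}, and Lemma~8 uses expanding itineraries in the spirit of \cite{Diaz,DG}. The passage from a homoclinic point to periodic repellers is Marotto's \cite{Mar}. We prove the versions that we need.

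\section{Coordinates and estimates}

Let $\eta$ be the $C^2$ distance from $(F_\alpha)$ to the model. We write $\delta$ for a positive constant that tends to $0$ with $\eta$, and we take it as small as needed compared with $\kappa$ and $\tau$. We usually omit $\alpha$.

Direct differentiation gives
\[
u'(y)=\frac{1-12y^2-9y^4}{(1+9y^2)^2}.
\]
Thus $|u'|\le1$, $u'(0)=1$, $u'(\pm1)=-\frac15$, and $u'<0$ for $|y|\ge\frac12$. Put $U=|u|$. For $|y|\le1$,
\begin{equation}\label{U}
\tfrac1{10}\operatorname{dist}(y,\{0,\pm1\})\le U(y)\le\min\{|y|,\ \tfrac16,\ \tfrac14(1-y)\}.
\end{equation}
For $y\ge0$ the last bound amounts to $5y^2-4y+1\ge0$. In the model, $|\partial_yf|\le1.01$ and $|\partial_y^2f|\le\frac12$.

For a large fixed $K$ and small $\eta$, the cone $|dy|\le K|dx|$ is invariant under $DF$, and in it $|dx|$ grows by a factor of at least $4$. So every trajectory has an expanding direction. The unstable dimension is decided by the nearly vertical direction, which we now straighten. Put
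\[
W=(-\tfrac14,\tfrac14),\qquad W_j=(j+W)/5\quad(j=0,\pm1,\pm2).
\]
Note that $W_0$ and $W_{\pm1}$ lie in $W$, and that $f_x$ does not depend on $x$ on a neighborhood of the closure of each $W_j$.

\head{Lemma 1.} {\it There is a continuous change of coordinates close to the identity in which $F$ becomes $G(\xi,y)=(5\xi,g_\xi(y))$. The {\bf fibers} $\xi=$ const are nearly vertical $C^{1,1}$ curves in the original coordinates, and:
\begin{enumerate}
\item[(i)] $\|g_\xi-f_\xi\|_{C^{1,1}(I)}\le\delta$ for all $\xi$;
\item[(ii)] $|g_{(j+\xi)/5}(y)-g_{(j+\xi')/5}(y)|\le\delta|\xi-\xi'|^{1/2}$ for $\xi,\xi'\in W$ and all $j$, $y$;
\item[(iii)] $g_\xi(c)=-c$ for $\xi\in W_0$ and $c\in\{0,\pm1\}$.
\end{enumerate}}

\pf Write $F=(5x+a,Y)$. We look for curves $x=\xi+e_\xi(y)$ such that $F$ maps curve $\xi$ into curve $5\xi$. Consider continuous families $e$ for which $|e_\xi|$, $|e_\xi'|$ and $\operatorname{Lip}(e_\xi')$ are at most $\eta$. Define $\tilde e$ by
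\[
5\tilde e_\xi(y)=e_{5\xi}\big(Y(\xi+\tilde e_\xi(y),y)\big)-a(\xi+\tilde e_\xi(y),y).
\]
The right side has Lipschitz constant $O(\eta)$ in $\tilde e$, so there is a unique solution. Differentiating, and using $|Y_y|\le1.1$ and $|Y_{yy}|\le1$, shows that $|\tilde e|$, $|\tilde e'|$ and $\operatorname{Lip}(\tilde e')$ are at most $3.3\eta/(5-O(\eta))<\eta$. The map $e\mapsto\tilde e$ contracts the supremum norm by $\frac14$. Also
\[
\|\tilde e_\xi-\tilde e_{\xi'}\|\le\tfrac14\big(\|e_{5\xi}-e_{5\xi'}\|+K_0\eta|\xi-\xi'|\big)
\]
for a constant $K_0$. Since $\sqrt5+1<4$, the condition $\|e_\xi-e_{\xi'}\|\le K_0\eta|\xi-\xi'|^{1/2}$ is preserved. So there is a fixed point $e$ satisfying all these bounds.

On the universal cover, a point of curve $\xi$ satisfies $|x_n-5^n\xi|\le\eta$ for all $n$, so distinct curves are disjoint. They cover the annulus because $\xi\mapsto\xi+e_\xi(y)$ has degree one. In the coordinates $(\xi,y)$ we have $g_\xi(y)=Y(\xi+e_\xi(y),y)$, and (i) and (ii) follow.

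The map $g_0$ has a fixed point $c_0(0)$ near $0$ and a period-two orbit $c_{\pm1}(0)$ near $\pm1$. For $\xi\in W$ put
\[
c_i(\xi)=\lim_{n\to\infty}g_{\xi/5}\circ\cdots\circ g_{\xi/5^n}\big(c_{(-1)^ni}(0)\big).
\]
By (ii) and $1.1/\sqrt5<\frac12$, the limit exists and is $\frac12$-H\"older with constant $2\delta$. It satisfies $g_\xi(c_i(\xi))=c_{-i}(5\xi)$ for $\xi\in W_0$. Extend the small functions $c_i-i$ to $\T$ with small H\"older norm. Let $\beta$ be a smooth bump supported in $[-\frac12,\frac12]$ with $\beta(0)=1$. Conjugating by $y\mapsto y+\sum_i(c_i(\xi)-i)\beta(y-i)$ gives (iii), and keeps (i) and (ii) with a larger $\delta$. \eop

\medskip
Now $Q=(0,0)$ and $P=(0,1)$ for the perturbed map as well. An orbit of period $n$ has one multiplier of modulus at least $4^n$, from the cone. The other is its {\bf fiber derivative} $dy_n/dy_0$.

Call a step from $(\xi,y)$ a {\bf flip} if $\xi\in W_0$, a {\bf gate step} if $\xi\in W_1$, and a {\bf reset} if $\xi$ is in another $W_j$. In all remaining cases $5\xi\notin W$. We always have $|g_\xi'|\le1.1$. If $\xi\notin[-0.07,0.07]$, then $g_\xi'$ is within $1\%$ of $-\kappa$. A reset maps $I$ into $[0.24,0.26]$, where $U\ge0.14$. A flip contracts each of $[1,2]$ and $[-2,-1]$ into the other. Each point of $W\times[-1,1]$ has a unique preimage in $W_0\times[-1,1]$, its {\bf backward flip}.

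\head{Runs of flips.}
For $0<|y|<1$ define the time coordinate
\[
T(y)=\log|y|-5\log(1-y^2).
\]
Then $T'=1/u$ and $T(f^{\rm flip}(y))=T(y)+\tau$. We use $T$ to measure distance within $(0,1)$ and within $(-1,0)$. Put $\Delta_\xi(y)=|g_\xi'(y)|\,U(y)/U(g_\xi(y))$, the factor by which a flip stretches $T$-length.

\head{Lemma 2.} {\it On $0<|y|<1$, a flip changes the sign of $y$ and increases $T$ by an amount in $[\tau/2,3\tau/2]$. Along any run of consecutive flips in $[-1,1]$ we have $\sum|\log\Delta|\le\log\frac32$. In particular, a run changes $T$-lengths by a factor in $[\frac23,\frac32]$.}

\pf Let $g=g_\xi$ with $\xi\in W_0$. By Lemma~1(iii), the quotients
\[
\frac{g(y)}{y},\qquad\frac{g(y)+1}{y-1},\qquad\frac{g(y)-1}{y+1}
\]
are averages of $g'$. So they are close to $-1$, and they are within $\delta$, in Lipschitz norm, of the same quotients for $f^{\rm flip}$. The difference $T(g(y))-T(y)$ is a combination of the logarithms of their moduli. This proves the first statement.

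The function $\Delta_\xi$ equals $|g'|(1+9g^2)/(1+9y^2)$ divided by the modulus of the product of the three quotients. It is therefore Lipschitz-close to the corresponding function for $f^{\rm flip}$, which is identically $1$. Substitution shows that $\Delta_\xi=1$ at $y=0,\pm1$. By \eqref{U}, $|\log\Delta_\xi|\le\delta U$, after enlarging $\delta$. Finally $U\le\min\{e^T,e^{-T/5}\}$, and $T$ grows by at least $\tau/2$ at each flip. So the sum of $U$ along a run is bounded by a constant depending only on $\tau$. \eop

\medskip
It follows that every point of the fiber $\xi=0$ other than $Q$ tends to the orbit of $P$. It also follows that the backward flips of any point of $W\times(-1,1)$ tend to $Q$.

\head{The critical parameter.}
Define
\[
s=-g_{1/5}(1).
\]
In the model $s=\alpha$, and in general $|s|\le\kappa/40$. Let $w$ be the solution of $g_{1/5}(w)=0$, so that $(\frac15,w)$ is a preimage of $Q$. Then $s=\kappa'(1-w)$ with $\kappa'$ within $1\%$ of $\kappa$.

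\head{Lemma 3.} {\it There is $\ah$ near $0$ such that $s=0$ at $\ah$, and $\frac12\le s/(\alpha-\ah)\le2$ for $\alpha\ne\ah$.}

\pf The curve $W\times\{1\}$ is a piece of the unstable manifold of $P$. In the original coordinates it is a graph $y=p_\alpha(x)$. By the unstable manifold theorem with parameters, near $x=\frac15$ the function $p_\alpha(x)$ is $C^1$-close in $(\alpha,x)$ to the constant $1$. By the implicit function theorem, the preimage $(x_\alpha,y_\alpha)$ of $Q$ just described is $C^1$-close to $(\frac15,1-\alpha/\kappa)$. Hence $h(\alpha)=p_\alpha(x_\alpha)-y_\alpha$ is $C^1$-close to $\alpha/\kappa$ and has a unique zero $\ah$. The fiber is nearly vertical and the graph nearly horizontal, so $1-w$ equals $h$ times a factor close to $1$. \eop

\head{A weight that measures contraction.}
Let
\[
R=\big(W\times[-1,1]\big)\cup\big((\T\setminus W)\times I\big).
\]
This set is closed, $G(R)\subset R$, and every step other than a flip lands in $R$. Define $\rho\le1$ on $R$ by
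\[
\rho(\xi,y)=
\begin{cases}
U(y)+\frac1{20}|\xi|^{1/2}(1-y^2),&\xi\in W,\\
1,&\xi\notin W.
\end{cases}
\]
The term in $|\xi|^{1/2}$ absorbs the dependence of the gate on $\xi$.

\head{Lemma 4.} {\it Let $z_0,\dots,z_n$ be a trajectory in $R$ with $k$ steps that are not flips. Suppose that each gate step lands at a point $(\xi',y')$ with $s\le|\xi'|^{1/2}/40$, which is automatic if $s\le0$. Then
\begin{equation}\label{key}
\Big|\frac{dy_n}{dy_0}\Big|\,\rho(z_0)\le\frac32\,2^{-k}\rho(z_n).
\end{equation}
If $s<0$, then $\rho\ge|s|/2$ immediately after each step that is not a flip.}

\pf Consider one step from $z=(\xi,y)$ to $z'=(\xi',y')$. For a flip, $|g'|U(y)=\Delta\,U(y')$, and
\[
|g'|\,\frac{1-y^2}{1-y'^2}\le1.1^3<\sqrt5 .
\]
Since $\xi'=5\xi$, this gives $|g'|\rho(z)\le\max(\Delta,1)\rho(z')$. By Lemma~2, each run of flips contributes a factor of at most $\frac32$. There are at most $k+1$ runs, so it suffices to prove $|g'|\rho(z)\le\frac13\rho(z')$ for every other step.

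If $\xi'\notin W$, then $\rho(z')=1$. Either $\xi\in W$ and $|g'|\rho(z)\le1.1\times0.2$, or $\xi\notin W$ and $|g'|\le2\kappa$. For a reset, $|g'|\le2\kappa$ and $\rho(z')\ge0.14$.

For a gate step, \eqref{U} gives $\rho(z)\le0.3(1-y)$. By Lemma~1,
\[
y'\ge0.99\kappa(1-y)-s-\delta|\xi'|^{1/2}.
\]
Since $|y'|\le3\kappa$,
\[
\rho(z')\ge0.99\Big(|y'|+\frac{|\xi'|^{1/2}}{20}\Big)
\ge0.99\Big(0.99\kappa(1-y)-s+\frac{|\xi'|^{1/2}}{40}\Big).
\]
Under the hypothesis this is at least $0.98\kappa(1-y)$, while $|g'|\rho(z)\le0.303\kappa(1-y)$. The same lower bounds on $\rho(z')$ give the last statement. \eop

\section{The attractor changes continuously}

Let $\Lambda$ be the closure of $\bigcup_{n\ge0}G^n(W\times\{1\})$, that is, of the unstable manifold of the orbit of $P$. Then $G(\Lambda)=\Lambda\subset R$, and $\Lambda$ meets every fiber.

Let $A=\bigcap_nG^n(\T\times I)$ be the set of points with an infinite backward trajectory. It contains $\Lambda$ and all periodic orbits. Moreover $A\subset R$. Indeed, any step other than a flip lands in $R$, and a backward trajectory made only of flips with $|y|>1$ would leave $I$.

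\head{Lemma 5.} {\it UD-1 periodic points are dense in $\Lambda$, and $\Lambda$ contains a dense trajectory. The limit set of Lebesgue almost every trajectory of $F$ contains $\Lambda$.}

\pf Let $V$ be an open set meeting $\Lambda$. Choose $\xi_0\in W$ and $l$ with $G^l(\xi_0,1)\in V$. After moving $\xi_0$ slightly, $5^m\xi_0\equiv-\frac15$ for some $m\ge l$. For large even $M$ put
\[
\xi_1=\frac{\xi_0}{1-5^{-M-m-1}},\qquad \xi_*=\frac{-1+5^{-M}\xi_1}{5}.
\]
The point $\xi_*$ is periodic under $\xi\mapsto5\xi$. It makes one reset and $M$ flips to reach $\xi_1$, and returns after $m$ more steps.

By Lemma~2, as $M\to\infty$ the first $M+1$ steps send the whole fiber over $\xi_*$ uniformly to $(\xi_0,1)$, with fiber derivative tending uniformly to $0$. So for large $M$ the return map of this fiber is a contraction. Its fixed point is UD-1, and it lies in $\Lambda$ because $\Lambda$ is closed, invariant and meets the fiber. Also $G^{M+1+l}$ maps the whole fiber into $V$. So the periodic orbit visits $V$, and
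\[
G^{M+1+l}(X\times I)\subset V
\]
for some open interval $X\ni\xi_*$. Therefore any trajectory whose $\xi$-coordinate is dense in $\T$ has a limit set containing $\Lambda$. There are such trajectories in $\Lambda$.

In the original coordinates, $X\times I$ is a strip crossing the annulus. The images of a horizontal segment stay in the cone, have bounded curvature, and are expanded uniformly. So they are stretched with bounded distortion, and a fixed fraction of every horizontal segment eventually enters the strip. By the Lebesgue density theorem and Fubini's theorem, almost every trajectory enters it. Now let $X$ run through a countable base of $\T$. \eop

\head{Lemma 6.} {\it If $s<0$, then $\Lambda=\bigcap_kG^k(N)$ for a trapping set $N$, $Q\notin\Lambda$, and the fiber direction is uniformly contracted on $\Lambda$.}

\pf Here $w>1$, so $Q$ is its own only preimage in $R$. Choose a small open disc $B$ around the repeller $Q$ such that $A\cap G^{-1}(\overline B)\subset B$. By compactness, the same inclusion holds with $A$ replaced by $A_n=G^n(\T\times I)$ for some $n$. Since $F$ is a local diffeomorphism into the interior of the annulus, $G(A_n)\subset\inte A_n$. Hence $N=A_n\setminus B$ is trapping. Its interior contains the orbit of $P$, so $\Lambda\subset\bigcap_kG^k(N)$.

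Conversely, let $z$ have a backward trajectory $(z_{-i})$ in $N$. It lies in $A\subset R$. Suppose that all but finitely many of its steps are flips. It does not tend to $Q$, so eventually $|y_{-i}|=1$, and $z\in\Lambda$.

Otherwise, take a large $i$ such that the step from $z_{-i}$ is not a flip. Join $z_{-i}$ to a point of $\Lambda$ by a segment in its fiber. This segment lies in $R$, and $\rho\ge|s|/2$ on its first image. By \eqref{key}, its $i$th image has length $O(2^{-k}/|s|)$, where $k\to\infty$ as $i\to\infty$. So again $z\in\Lambda$.

The fiber derivative tends to $0$ along every forward trajectory in $\Lambda$. If infinitely many steps are not flips, this follows from Lemma~4. If not, the trajectory lands on the fiber $\xi=0$ and tends to the orbit of $P$. By compactness the contraction is uniformly exponential. \eop

\head{Lemma 7.} {\it If $s\ge0$, then $W\times[-1,1]\subset\Lambda$ and $\Lambda=A$.}

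\pf We first show that $W\times[\frac12,1)\subset\Lambda$. A reset maps $[\frac12,1)$ over the interval $J=[\frac14-0.9\kappa,\frac14-0.6\kappa]$, whose $T$-length is at least $1.8\kappa>3\tau$. By Lemma~2, any $z\in W\times[\frac12,1)$ reaches $W\times J$ after an even number of backward flips. From there it can be pulled back by a reset to $W_{-1}\times[\frac12,1)$. On the whole fiber, the corresponding forward block has derivative at most
\[
1.01\kappa\cdot\frac32\cdot\frac{1/6}{0.14}<\frac12 .
\]
Repeating this gives a backward trajectory of $z$ along which whole fibers are mapped to arbitrarily short segments containing $z$. Each such segment meets $\Lambda$, so $z\in\Lambda$.

Since $s\ge0$, the image of $W_1\times[\frac12,1]$ contains
\[
E=\{(\xi,y):\ \xi\in W,\ \delta|\xi|^{1/2}\le y\le\kappa/4\}.
\]
So $E\subset\Lambda$. Let $(\xi,y)\in W\times(0,1)$. For even $m$, its $m$th backward flip $(\xi/5^m,y_{-m})$ has $y_{-m}\to0$ and $y_{-m}\ge1.1^{-m}y$. It therefore lies in $E$ for large even $m$, and $W\times(0,1)\subset\Lambda$. One more flip gives $W\times(-1,0)\subset\Lambda$. This is where the negative multiplier of $Q$ is needed. Taking closures gives $W\times[-1,1]\subset\Lambda$.

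Finally, let $z\in A$. If a backward trajectory of $z$ has some $\xi_{-i}\in W$, then $z_{-i}\in\Lambda$, and so $z\in\Lambda$. If not, each of its steps contracts the whole fiber by a factor of at most $2\kappa$, and again $z\in\Lambda$. \eop

\head{Proof of Theorem 1(a) and (b).}
By Lemmas~6 and~7, for every $\alpha$ we have $\Lambda_\alpha=\bigcap_kF_\alpha^k(N)$ with $N$ trapping. For $s\ge0$, $N$ is the whole annulus. With Lemma~5 and the cone, $\Lambda_\alpha$ is a chaotic attractor with dense UD-1 points. Almost every trajectory enters $N$, so its limit set is exactly $\Lambda_\alpha$. Part (b) follows from Lemmas~3 and~6 and the cone.

Compact pieces of the unstable manifold of $P$ move continuously with the parameter. So for $\alpha'$ near $\alpha$, every point of $\Lambda_\alpha$ is close to $\Lambda_{\alpha'}$. In the other direction, $N$ is still trapping for $F_{\alpha'}$ and still has the orbit of $P$ in its interior. Hence $\Lambda_{\alpha'}\subset F_{\alpha'}^k(N)$ for all $k$. Fixing $k$ large and letting $\alpha'\to\alpha$ puts $\Lambda_{\alpha'}$ in any given neighborhood of $\Lambda_\alpha$. This proves continuity. \eop

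\head{Proof of Theorem 1(d).}
The only periodic orbits in the fiber $\xi=0$ are those of $Q$ and $P$. Their fiber multipliers are close to $-e^\tau$ and $e^{-2\tau/5}$.

Any other orbit of period $n$ has $|\xi|\ge1/(5^n-1)$ at all its points. It makes a step that is not a flip, and $\rho>0$ just after that step. Applying \eqref{key} over many periods shows that
\begin{equation}\label{per}
s\le5^{-n/2}/40\quad\Longrightarrow\quad|dy_n/dy_0|\le\tfrac12 .
\end{equation}
For $s\le0$ this covers all periods.

Let $s\le0$, and let $\mu$ be an ergodic measure not carried by the fiber $\xi=0$. Then almost every trajectory avoids that fiber and makes steps other than flips with frequency $q=\mu\{\xi\notin W_0\}>0$. By \eqref{key}, its fiber exponent is at most $-q\log2<0$. The other exponent is at least $\log4$. The ergodic measures on the fiber $\xi=0$ are those of the two hyperbolic periodic orbits. \eop

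\section{Repellers become dense at once}

\head{Lemma 8.} {\it If $s>0$, then every nonempty open set has an iterate containing $Q$.}

\pf Suppose not. Then there is a nonempty open set $O$ with $G(O)\subset O$ and $Q\notin O$. We find a thin tube in $O$ and show that its width can be doubled indefinitely.

\smallskip
{\it Step 1: tubes.}
Call a graph $\gamma:W\to I$ {\it admissible} if $|\gamma(\xi)-\gamma(\xi')|\le2\delta|\xi-\xi'|^{1/2}$. By Lemma~1(ii) and $1.1/\sqrt5<\frac12$, the part of an admissible graph over $W_0$ or $W_{\pm1}$ is mapped onto an admissible graph. Call $\gamma$ {\it centered} if it is admissible and $\gamma(0)$ lies in
\[
\Sigma=\{y\in(0,1):\ 0\le T(y)-T(\tfrac12)\le3\tau\}.
\]
Then $|T(\gamma(\xi))-T(\gamma(0))|\le\tau$ on $W$. The {\it $\ell$-tube} about $\gamma$ is the set of $(\xi,y)\in W\times(0,1)$ with $|T(y)-T(\gamma(\xi))|\le\ell$.

The set $O$ meets the fiber $\xi=0$, so it contains a short closed horizontal segment across that fiber. Apply enough flips to stretch part of this segment over $W$, then a reset, then a suitable even number of flips. The result is a centered graph $\gamma$ whose closure lies in $O$. So $O$ contains the $\ell$-tube about $\gamma$ for some $\ell>0$.

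\smallskip
{\it Step 2: every such tube has $\ell<3\tau$.}
Since $s>0$, we have $0.97<w<1$. Let $(\xi_k,w_k)$ be the $k$th backward flip of $(\frac15,w)$. It is eventually mapped to $Q$, so it is not in $O$. For even $k$, $T(w_k)$ decreases to $-\infty$ in steps of at most $3\tau$. So we can fix an even $k$ with
\[
|T(w_k)-T(\gamma(\xi_k))|\le3\tau .
\]
Hence $\ell<3\tau$.

\smallskip
{\it Step 3: a new centered graph.}
Let $\gamma_1$ be the image of $\gamma$ under $k$ flips, and $\gamma_2$ the image of $\gamma_1$ under the gate. Put $d=\gamma_2(0)$. It is not zero, because $Q\notin O$.

By Lemma~2, $\gamma_1(\frac15)$ is within $T$-distance $4.5\tau$ of $w$. On that $T$-ball, \eqref{U} gives $U\le\frac12(1-w)$. Therefore
\[
0<|d|\le1.01\kappa\cdot4.5\tau\cdot\tfrac12(1-w)\le3\tau s .
\]
Choose $m$ with $g_0^m(d)\in\Sigma$. The image $\gamma_3$ of $\gamma_2$ under $m$ flips is centered. Since $1.1^m|d|\ge\frac12$, we have $5^{-m/2}\le2|d|$.

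\smallskip
{\it Step 4: $O$ contains the $2\ell$-tube about $\gamma_3$.}
Fix $\xi\in W$, and put
\[
\xi'=5^{-m}\xi,\quad y'=\gamma_2(\xi'),\qquad \xi''=(1+\xi')/5,\quad y''=\gamma_1(\xi'').
\]
Thus the gate sends $(\xi'',y'')$ to $(\xi',y')$. We have $|\xi'|^{1/2}\le|d|$, so admissibility and Lemma~1(ii) give
\[
0<|y'|\le4\tau s,\qquad |g_{\xi''}(1)+s|\le\tau s .
\]
Hence $g_{\xi''}(y'')-g_{\xi''}(1)$ is within $5\tau s$ of $s$, and
\[
s/(2\kappa)\le1-y''\le0.03 .
\]

By Lemma~2, the fiber of $O$ over $\xi''$ contains the $T$-ball of radius $\frac23\ell$ about $y''$. On this ball $U(y)\ge\frac15(1-y)\ge s/(20\kappa)$. So the ball contains the ordinary interval of radius $\ell s/(30\kappa)$ about $y''$. After the gate step, the fiber of $O$ over $\xi'$ contains the interval of radius $\ell s/31$ about $y'$.

Since $U\le|y|$ and $3\ell<9\tau$, the $T$-ball of radius $3\ell$ about $y'$ lies within distance
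\[
6\ell|y'|\le24\tau\ell s<\ell s/31
\]
of $y'$. It is therefore in $O$. By Lemma~2, its image under the $m$ flips contains the $T$-ball of radius $2\ell$ about $\gamma_3(\xi)$. This holds for every $\xi\in W$, as claimed.

\smallskip
Repeating Steps 3 and 4 gives tubes in $O$ of unbounded width, contradicting Step~2. \eop

\head{Proof of Theorem 1(c).}
Let $V$ be an open set meeting $\Lambda$. By the definition of $\Lambda$, there is a nonempty open $V'\subset W\times(-1,1)$ with an iterate inside $V$. By Lemma~8, $G^p(z)=Q$ for some $z\in V'$ and some $p$.

Work in the original coordinates, where $F$ is a local diffeomorphism. Take a closed disc $B$ about $Q$, so small that the branch of $F^{-p}$ sending $Q$ to $z$ maps $B$ into $V'$. Follow this branch by $M$ backward flips. After a bounded number of these the image is near $Q$, where backward flips contract in all directions. So for large $M$ the composition is a contraction of $B$ into itself. Its fixed point is a UD-2 periodic point of $F$. Its orbit visits $V'$, hence $V$, and it lies in $A=\Lambda$. \eop

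\head{Proof of Theorem 1(e).}
By \eqref{per}, $5^{n(\alpha)/2}>1/(40s)$. With Lemma~3 this gives the lower bound.

For the upper bound, let $n$ be odd. The point $\xi_*=1/(5^{n+1}-1)$ returns to itself after $n$ flips and one gate step. The return map $r$ of its fiber is increasing, and $r(0)>0$. The $n$ flips send $-s/4$ to a point $y>0$ with $T(y)\ge\log(s/4)+n\tau/2$, and $1-y\le e^{-T(y)/5}$. So there is an odd $n\le C\log(1/s)$, with $C$ depending only on $\tau$, for which $1-y\le s$ and $\xi_*^{1/2}\le s$. Then
\[
r(-s/4)\le-s+\delta s+2\kappa s<-s/4 .
\]
The largest fixed point of $r$ in $(-s/4,0)$ has $r'\ge1$. It gives an orbit of period $n+1$ that is not UD-1. \eop

\section{An invertible three-dimensional version}

We now prove Theorem~2. Choose a smooth $b:\T\to[-\frac12,\frac12]$ that is strictly increasing on the arc from $0.52$ to $1.48$. On $\T\times[-3,3]\times[-1,1]$ consider
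\begin{equation}\label{3d}
(x,y,z)\mapsto\big(5x,\ f_{\alpha,x}(y),\ \nu z+b(x)\big),
\end{equation}
with $\nu>0$ small.

\head{The map is an embedding.}
It is a local diffeomorphism into the interior. Two distinct points with the same image must have $x\ne x'$ and $x-x'\in\frac15\mathbb Z$. If both $x$ and $x'$ lie on the arc above, then $|b(x)-b(x')|$ has a positive lower bound, which we take larger than $2\nu$. Otherwise one of them, say $x$, lies in $[0.48,0.52]$. Then $f_x(y)=-\frac14-\kappa y$ and $f_{x'}(y)=\frac14-\kappa y$, and these maps have disjoint images. So \eqref{3d} is an embedding, as is every $C^1$-close map.

\head{Reduction to two dimensions.}
Let $(\widehat F_\alpha)$ be within $\eta$ of \eqref{3d} in $C^4$. Write its Jacobian in blocks $J_{ij}$ with respect to $v=(x,y)$ and $z$. The line field spanned by $(\zeta,1)$, with $\zeta\in\mathbb R^2$, is invariant exactly when
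\[
\zeta=\big(J_{11}-\hat\zeta J_{21}\big)^{-1}\big(J_{22}\hat\zeta-J_{12}\big),
\qquad \hat\zeta=\zeta\circ\widehat F_\alpha .
\]
Here $J_{11}$ is invertible, $J_{12}=O(\eta)$ and $J_{22}=\nu+O(\eta)$. Regard $\alpha$ as one more variable. For $\|\zeta\|_{C^3}$ small, the right side has $C^3$ norm at most $K_1((\nu+\eta)\|\zeta\|_{C^3}+\eta)$, where $K_1$ does not depend on $\nu$ or $\eta$. Choose $\nu$ small, and then $\eta$ much smaller. The right side then preserves the $C^3$ ball of radius $2K_1\eta$ and contracts the supremum norm there. So there is a solution $\zeta$ with $C^{2,1}$ norm $O(\eta)$.

Its integral curves through $\T\times I\times\{0\}$, which we call leaves, fill a trapping solid torus. Let $\pi$ be the projection along leaves to $z=0$. It is $C^2$-close to $(v,z)\mapsto v$, jointly in $\alpha$. The map $\widehat F_\alpha$ sends leaves into leaves and contracts them by a factor of at most $2\nu$. Hence
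\[
\pi\circ\widehat F_\alpha=F_\alpha\circ\pi,\qquad\text{where } F_\alpha(v)=\pi\widehat F_\alpha(v,0).
\]
The family $(F_\alpha)$ is $C^2$-close to \eqref{model}, so Theorem~1 applies to it.

\head{Lifting the conclusions.}
Put $\widehat\Lambda_\alpha=\bigcap_n\widehat F_\alpha^n(\pi^{-1}\Lambda_\alpha)$. It is the attractor of the trapping set $\pi^{-1}N$, and it projects onto $\Lambda_\alpha$. It is within Hausdorff distance $O((2\nu)^n)$ of $\widehat F_\alpha^n(\pi^{-1}\Lambda_\alpha)$, which is continuous in $\alpha$ for each $n$. So $\widehat\Lambda_\alpha$ is continuous in $\alpha$.

Each periodic orbit of $F_\alpha$ lifts to exactly one periodic orbit, with one additional multiplier of modulus at most $2\nu$. Likewise, an ergodic measure has the exponents of its projection and one more, which is negative. The derivative is block triangular along the leaves, so uniform hyperbolicity lifts too. This gives (b), (d) and (e).

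For the density statements, write $p\in\widehat\Lambda_\alpha$ as $\widehat F_\alpha^n(p')$ with $p'\in\widehat\Lambda_\alpha$. If $\pi(q)$ is close enough to $\pi(p')$, then $\widehat F_\alpha^n(q)$ is within $O((2\nu)^n)$ of $p$. Thus dense sets of periodic orbits lift to dense sets, and trajectories with limit set $\Lambda_\alpha$ lift to trajectories with limit set $\widehat\Lambda_\alpha$. Since $\pi$ is a submersion, preimages of null sets are null. This gives (a) and (c). \eop

\section{Discussion}

There is a third route to hetero-chaos, besides a crisis and a periodic orbit bifurcation. A gap around an existing orbit of higher unstable dimension shrinks to nothing, and that orbit joins the attractor without changing its stability. The route needs only one parameter and no symmetry, and it survives all small perturbations of the family.

At $\ah$ itself the attractor contains exactly one UD-2 orbit among a dense set of UD-1 orbits, by Lemma~7 and Theorem~1(d). Hetero-chaos begins immediately afterward. The orbits that bring it have periods of order at least $|\log(\alpha-\ah)|$. Tracking the multipliers of orbits up to any fixed period would therefore show no bifurcation near $\ah$.

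Our results do not contradict the numerical findings of \cite{SSY} for the zigzag and Kostelich maps. They show that the route seen there is not the only continuous one. The constants in \eqref{model} were chosen to keep the estimates short, and we have not tried to find their full range. We do not know whether periodic orbit bifurcations and heterodimensional cycles together account for all typical continuous transitions to hetero-chaos.

\end{document}
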